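\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline H}

\title{Stochastic Homogenization of Nonconvex Hamilton-Jacobi Equations on Quasi-One-Dimensional Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
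We consider viscous Hamilton-Jacobi equations on an infinite network which repeats itself in one direction, for instance a ladder. The Hamiltonians, the diffusion coefficients and the weights in the Kirchhoff conditions form a stationary ergodic sequence. Almost sure homogenization is proved for superlinear Hamiltonians, with no convexity or mixing assumption, and correctors are shown to exist outside the flat parts of the effective Hamiltonian. The method also applies to possibly degenerate equations in $\R^d$ whose coefficients are random in one variable and periodic in the others. An example shows that homogenization may fail on the square grid.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The homogenization of Hamilton-Jacobi equations in stationary ergodic media has been much studied since the works of Souganidis \cite{S} and of Rezakhanlou and Tarver \cite{RT}. When the Hamiltonian is convex in the gradient, homogenization holds in every dimension, and this remains true in the presence of a viscous term, see \cite{LS,KRV}. Without convexity, the answer depends on the dimension. In the plane, Ziliotto \cite{Z} gave a counterexample; further ones can be found in \cite{FS} and, for viscous equations, in \cite{FFZ,J}. Positive results in several dimensions require additional structure, such as a homogeneous Hamiltonian and a finite range of dependence, see \cite{AC}.

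On the real line, no such structure is needed. First order equations were treated by Armstrong, Tran and Yu \cite{ATY} and by Gao \cite{G}, and uniformly elliptic ones by Davini, Kosygina and Yilmaz \cite{DKY}. Davini then dealt with positive diffusion coefficients in \cite{D1}, and with degenerate ones for quasiconvex Hamiltonians in \cite{D2}. These proofs work with the derivative of a corrector. On the line, this is a scalar function which solves an algebraic equation or a first order differential equation, and whose values can be ordered. Such a description is lost as soon as the medium has a transverse structure. To the best of our knowledge, for general nonconvex Hamiltonians in general ergodic media, the problem was open on the state spaces lying between the line and the plane, beginning with a ladder or a cylinder.

Networks supply the simplest such spaces. Diffusions on networks, with Kirchhoff conditions at the vertices, go back to \cite{FW}, and viscous Hamilton-Jacobi equations on finite networks were studied in \cite{CMS,ADLT}. Periodic homogenization of first order equations on networks, with convex or quasiconvex Hamiltonians, is addressed in \cite{IM,PSS}. A related linear model is the random walk in a random environment on a strip, see \cite{BG}.

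In this work, we prove that homogenization holds on every network which is periodic in one direction and bounded in the others. The weights in the Kirchhoff conditions are random and satisfy no compatibility condition. The underlying diffusion is therefore not reversible in general. Even on the line, the density of its reversible measure is a product of ratios of weights, which is typically unbounded. We get around this with the device introduced by Achdou, Dao, Ley and Tchou \cite{ADLT} for mean field games: the equation is tested against functions with prescribed jumps at the vertices, obtained by multiplying continuous functions by a piecewise affine weight $\psi$. This weight is local, so it leads to gradient bounds which depend neither on the size of the network nor on the sample.

The second ingredient replaces the ordering argument. We show that, at a positive proportion of the sites of a large window, the solution of the discounted problem is close to a global solution which has an asymptotic slope and is defined \emph{in the same environment}. Since cross-sections are compact, two such solutions can be glued to the discounted one at a small cost. The resulting barrier controls all the smaller discount factors. Passing to the limit in the law of discounted solutions is an idea of Cardaliaguet and Souganidis \cite{CS}, and connecting two stationary solutions is a key step in \cite{DKY}. Here the laws are empirical ones, and the connection is made by the discounted solution itself.

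The paper is organized as follows. The rest of Section~\ref{sec:intro} describes the setting and states the results. Section~\ref{sec:prelim} collects the deterministic estimates. Section~\ref{sec:erg} deals with the ergodic problem and contains the core of the argument. The main results are proved in Section~\ref{sec:proofs}.

\subsection{Networks and function spaces}

\subsubsection{The geometry}
Let $e$ be the first vector of the canonical basis of $\R^n$, and set $x_1=x\cdot e$. A \emph{quasi-one-dimensional network} is a connected set $\Gamma\subset\R^n$ which is the union of closed segments $\Gamma_\alpha$, $\alpha\in\cA$, called edges, such that
\begin{enumerate}
\item two distinct edges meet at most at a common endpoint;
\item the family of the edges is invariant under the translation by $e$, and has finitely many orbits.
\end{enumerate}
The endpoints of the edges are the vertices $\nu_i$, $i\in I$, and $\cA_i$ is the finite set of the indices of the edges containing $\nu_i$. We assume that $0$ is a vertex. Each edge is identified with an interval $[0,\ell_\alpha]$ by arclength, in a translation invariant manner. Lipschitz constants refer to the geodesic distance on $\Gamma$. By connectedness and periodicity,
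\begin{equation}\label{eq:dist}
\operatorname{dist}(x,y)\le C(1+|x_1-y_1|)\quad\text{for all }x,y\in\Gamma.
\end{equation}

\subsubsection{Function spaces}
We denote by $PC_b(\Gamma)$ the Banach space of the bounded functions whose restriction to each open edge extends continuously to the closed edge. Such a function has one value at $\nu_i$ for each $\alpha\in\cA_i$. The space $C^2(\Gamma)$ consists of the continuous functions on $\Gamma$ which are $C^2$ on each closed edge. The derivative along the edges is written $\partial$, and $\partial_\alpha u(\nu_i)$ is the derivative at $\nu_i$ in the direction pointing out of $\Gamma_\alpha$.

Let $\xi\in C^2(\Gamma)$ be the function which is equal to $x_1$ at the vertices, is a polynomial of degree at most three on each edge, and satisfies $\partial_\alpha\xi(\nu_i)=0$ for all $i\in I$, $\alpha\in\cA_i$. Then $\xi(x+e)=\xi(x)+1$, and $\xi-x_1$, $\partial\xi$, $\partial^2\xi$ are bounded.

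For functions $f_\eps$ on $\eps\Gamma$ and $f$ on $\R$, we write $f_\eps\to f$ if the $f_\eps$ are uniformly bounded and
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\ \sup_{x\in\eps\Gamma,\ |x|\le R}|f_\eps(x)-f(x_1)|=0\quad\text{for all }R>0.
\end{equation}
Finally, we set $\langle s\rangle=\sqrt{1+s^2}$.

\subsection{Formal derivation of the effective equation}
An \emph{environment} is a family $\omega=(\mu_\alpha,\gamma_{i\alpha},H_\alpha)$ of positive diffusion coefficients, positive weights and continuous Hamiltonians $H_\alpha:[0,\ell_\alpha]\times\R\to\R$. We set
\begin{gather*}
D_\omega=\Bigl\{u\in C^2(\Gamma):\ \sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha u(\nu_i)=0\ \text{ for all }i\in I\Bigr\},\\
\cH_\omega[u]=-\mu_\alpha\partial^2u+H_\alpha(\cdot,\partial u)\quad\text{on }\Gamma_\alpha .
\end{gather*}
When we say that $u$ solves $\cH_\omega[u]=f$, it is understood that $u\in D_\omega$. Note that $\phi(\xi)\in D_\omega$ for all $\phi\in C^2(\R)$ and all $\omega$.

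For a function $u$ on $\eps\Gamma$ such that $u(\eps\,\cdot)\in D_\omega$, let
\[
\cH^\eps_\omega[u](x)=\cH_\omega[\eps^{-1}u(\eps\,\cdot)](x/\eps)=-\eps\mu_\alpha\partial^2u(x)+H_\alpha(x/\eps,\partial u(x)).
\]
We are interested in the limit as $\eps\to0$ of the problems
\begin{gather}
\lambda u_\eps+\cH^\eps_\omega[u_\eps]=f_\eps\quad\text{on }\eps\Gamma,\label{eq:stat}\\
\partial_tu_\eps+\cH^\eps_\omega[u_\eps]=0\quad\text{on }(0,\infty)\times\eps\Gamma,\qquad u_\eps(0,x)=g(x_1).\label{eq:cauchy}
\end{gather}
Near a point where the limit has slope $\theta$, the rescaled solution should look like a \emph{corrector}, that is a solution of
\begin{equation}\label{eq:cell}
\cH_\omega[w]=\oH(\theta),\qquad w=\theta\xi+o(|\xi|)\quad\text{as }|\xi|\to\infty,
\end{equation}
for some constant $\oH(\theta)$. Correctors need not exist. One therefore considers, for $\delta>0$, the bounded solution $v^\theta_\delta$ of
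\begin{equation}\label{eq:disc}
\delta v^\theta_\delta+\cH_\omega[\theta\xi+v^\theta_\delta]=0,
\end{equation}
and the whole question is whether $\delta v^\theta_\delta$ has a limit.

\subsection{Assumptions and main results}

\subsubsection{Assumptions}
Fix positive constants $\Lambda\ge1$ and $\Lambda_R$, $R>0$. Let $\Omega$ be the set of the environments such that, for all $\alpha$, $i$, $y\in[0,\ell_\alpha]$ and $R>0$,
\begin{align}
&\Lambda^{-1}\le\mu_\alpha\le\Lambda,\qquad\Lambda^{-1}\le\gamma_{i\alpha}\le\Lambda,\qquad|H_\alpha(y,0)|\le\Lambda;\label{eq:A1}\\
&|H_\alpha(y,p)-H_\alpha(y,q)|\le\Lambda_R|p-q|\quad\text{if }|p|,|q|\le R;\label{eq:A2}\\
&H_\alpha(y,p)\ge R|p|-\Lambda_R\quad\text{for all }p\in\R.\label{eq:A3}
\end{align}
With the product topology, the Hamiltonians converging locally uniformly, $\Omega$ is a Polish space. Let $\tau\omega$ be the environment $\omega$ seen from the point $e$. The map $\tau$ is a homeomorphism of $\Omega$. Our only probabilistic assumption is that
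\begin{equation}\label{eq:A4}
\PP\text{ is a $\tau$-invariant and ergodic Borel probability measure on }\Omega.
\end{equation}

\subsubsection{Function spaces related to the Kirchhoff conditions}
The following objects come from \cite{ADLT}.

\begin{defn}\label{def:psi}
Let $V$ be the space of the continuous functions on $\Gamma$ which are $H^1$ on each edge. Let $W$ be the space of the functions $\varphi$ which are $H^1$ on each edge and such that, for all $i\in I$, the ratio $\varphi|_{\Gamma_\alpha}(\nu_i)/\gamma_{i\alpha}$ is the same for all $\alpha\in\cA_i$. Let $\psi\in W$ be affine on each edge, with $\psi|_{\Gamma_\alpha}(\nu_i)=\gamma_{i\alpha}$.
\end{defn}

We have $W=\psi V$. If $u\in D_\omega$ and $\varphi\in W$ has compact support, the vertex terms cancel in the integration by parts, so that
\begin{equation}\label{eq:weak}
\int_\Gamma\cH_\omega[u]\,\varphi\,dx=\sum_{\alpha\in\cA}\int_{\Gamma_\alpha}\bigl(\mu_\alpha\partial u\,\partial\varphi+H_\alpha(x,\partial u)\varphi\bigr)dx.
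\end{equation}
Moreover, $\Lambda^{-1}\le\psi\le\Lambda$ and $|\partial\psi|\le\Lambda/\min_\alpha\ell_\alpha$, for all $\omega\in\Omega$.

\subsubsection{Main results}
Problems \eqref{eq:stat} and \eqref{eq:disc} have unique bounded classical solutions by Proposition~\ref{prop:exist}. The solution of \eqref{eq:cauchy} is the semigroup solution, that is the limit of the implicit Euler scheme, see Section~\ref{sec:net}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:A1}-\eqref{eq:A4}. There exist a locally Lipschitz and superlinear function $\oH:\R\to\R$ and a set $\Omega_0$ of full measure such that the following holds for all $\omega\in\Omega_0$.
\begin{enumerate}
\item[(i)] For all $\theta\in\R$, $-\delta v^\theta_\delta(\cdot/\delta)\to\oH(\theta)$ as $\delta\to0$, in the sense of \eqref{eq:conv}.
\item[(ii)] If $\lambda>0$, $f_\eps\in PC_b(\eps\Gamma)$ and $f_\eps\to f\in BUC(\R)$, then the solution of \eqref{eq:stat} converges, in the sense of \eqref{eq:conv}, to the bounded viscosity solution of $\lambda u+\oH(u')=f$ in $\R$.
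\item[(iii)] If $g\in BUC(\R)$, then the solution of \eqref{eq:cauchy} converges in the same sense, uniformly for bounded times, to the viscosity solution of $\partial_tu+\oH(\partial_yu)=0$, $u(0,\cdot)=g$.
\end{enumerate}
Moreover, if $\oH$ is not constant in any neighborhood of $\theta$, then \eqref{eq:cell} has a Lipschitz solution for almost every $\omega$.
\end{thm}

\begin{rem}
For $\Gamma=\R$, the homogenization result and the alternative between correctors and flat parts are due to \cite{DKY}, under polynomial growth conditions and Lipschitz regularity in the space variable. Theorem~\ref{thm:main} needs neither, and it allows random transmission conditions.
\end{rem}

The argument of Section~\ref{sec:erg} also applies in $\R^d$, $d\ge1$. Let $\Omega$ now be a set of pairs $\omega=(\Sigma,H)$ of continuous maps $\Sigma:\R^d\to\R^{d\times d}$ and $H:\R^d\times\R^d\to\R$, which are $1$-periodic in $x_2,\dots,x_d$. We assume that $\Omega$ is closed for the locally uniform convergence and invariant under the shift $\tau$ by $e$. We also assume that $|\Sigma|\le\Lambda$, that $\Sigma$ is $\Lambda$-Lipschitz, that $|H(\cdot,0)|\le\Lambda$ and that $H$ satisfies \eqref{eq:A2}. As in \cite{CS}, the gradient bound is taken as a hypothesis:
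\begin{enumerate}
\item[(L)] for all $R>0$, there exists $L_R$ such that for all $\omega\in\Omega$, $|p|\le R$ and $\delta\in(0,1]$, the equation
\[
\delta v-\operatorname{tr}\bigl(\Sigma\Sigma^T(x)D^2v\bigr)+H(x,p+Dv)=0\quad\text{in }\R^d
\]
has a bounded and $L_R$-Lipschitz viscosity solution $v^p_\delta$.
\end{enumerate}

\begin{thm}\label{thm:Rd}
In this setting, assume \eqref{eq:A4} and \textup{(L)}. There exists a locally Lipschitz function $\oH:\R^d\to\R$ such that, almost surely, for all $p\in\R^d$,
\[
-\delta v^p_\delta(\cdot/\delta)\to\oH(p)\quad\text{locally uniformly in $\R^d$ as }\delta\to0.
\]
\end{thm}

\begin{rem}
This is the property from which homogenization is deduced by the perturbed test function method of Evans \cite{E}. Hypothesis (L) is elementary when $\Sigma=0$ and $H$ is uniformly coercive. For a general $\Sigma$, it is the usual Bernstein estimate under the usual superlinear structure conditions, see \cite[Theorem 3.1]{AT}, and \cite{DK} for its use without convexity. Media which are stationary and ergodic under all the translations in $x_1$ are covered too: one applies the theorem to the ergodic components of $\tau$, and notes that the limit is translation invariant. As far as we know, Theorem~\ref{thm:Rd} is new for $d\ge2$ even when $\Sigma=0$. For $d=1$, it removes the quasiconvexity assumption from the homogenization result of \cite{D2}.
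\end{rem}

Finally, Theorem~\ref{thm:main} does not extend to networks which are periodic in two directions. The example below adapts the corridors of \cite{Z,FFZ}.

\begin{prop}\label{prop:grid}
On the grid $(\R\times\Z)\cup(\Z\times\R)$, with $\mu_\alpha=\gamma_{i\alpha}=1$, there exist $\Z^2$-stationary and ergodic Hamiltonians satisfying \eqref{eq:A1}-\eqref{eq:A3} such that the bounded solution of $\delta v_\delta+\cH_\omega[v_\delta]=0$ satisfies, almost surely,
\[
\liminf_{\delta\to0}\delta v_\delta(0)<0<\limsup_{\delta\to0}\delta v_\delta(0).
\]
\end{prop}

\section{Preliminary: Hamilton-Jacobi equations on an infinite network}\label{sec:prelim}

In this section, $\omega\in\Omega$ is fixed and omitted from the notation. No constant depends on it.

\subsection{The maximum principle}
The first assertion below is the local form of \cite[Lemma 3.6]{ADLT}, see also \cite{CMS}. At a vertex, the inequalities hold on each adjacent edge.

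\begin{lem}\label{lem:max}
Let $u,v\in D_\omega$.
\begin{enumerate}
\item[(a)] If $u-v$ has a local maximum at $x$, then $\cH[v](x)\le\cH[u](x)$.
\item[(b)] Assume that $u$ or $v$ is $L$-Lipschitz. Let $\phi\in C^2(\R)$ be such that $\eta:=|\phi'(\xi(x))|+|\phi''(\xi(x))|\le1$. If $u+\phi(\xi)-v$ has a local maximum at $x$, then
\[
\cH[v](x)\le\cH[u](x)+C_L\eta .
\]
At a local minimum, $\cH[v](x)\ge\cH[u](x)-C_L\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=\nu_i$, the numbers $\partial_\alpha(u-v)(\nu_i)$, $\alpha\in\cA_i$, are nonnegative, and the Kirchhoff condition forces them to vanish. Thus, whether $x$ is a vertex or not, $\partial u(x)=\partial v(x)$ and $\partial^2u(x)\le\partial^2v(x)$ on every edge containing $x$. This proves (a).

For (b), we apply this to $u+\phi(\xi)\in D_\omega$. The first two derivatives of $\phi(\xi)$ at $x$ are $O(\eta)$. In particular, $\partial u(x)$ and $\partial v(x)$ are both bounded by $L+C$, and we conclude by \eqref{eq:A1}-\eqref{eq:A2}. For a minimum, we exchange $u$ and $v$.
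\end{proof}

\subsection{A gradient estimate}
For $x_0\in\Gamma$, set $\zeta(x)=\exp(-|x-x_0|)$. Then $\psi\zeta\in W$, the integral of $\psi\zeta$ is bounded uniformly in $x_0$, and
\[
|\mu_\alpha\partial(\psi\zeta)|\le K\psi\zeta,\qquad\text{where }K=\Lambda\bigl(1+\Lambda^2/\min_\alpha\ell_\alpha\bigr).
\]
In the next lemma, $\Gamma'$ is either $\Gamma$ or a finite union of edges. In the latter case, the sums in the Kirchhoff conditions are restricted to the edges of $\Gamma'$.

\begin{lem}\label{lem:grad}
Let $u$ be Lipschitz and $C^2$ on $\Gamma'$, and satisfy the Kirchhoff conditions. If $|\cH[u]|\le M$, then
\begin{equation}\label{eq:test}
\int_{\Gamma'}\bigl(H(x,\partial u)-K|\partial u|\bigr)\psi\zeta\,dx\le\int_{\Gamma'}\cH[u]\,\psi\zeta\,dx,
\end{equation}
and $|\partial u|\le C(1+M)$ on $\Gamma'$. The constant $C$ depends only on $\Gamma$, $\Lambda$ and $\Lambda_{2K}$.
\end{lem}

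\begin{proof}
Since $\partial u$ and $\partial^2u$ are bounded and $\zeta$ decays exponentially, we may take $\varphi=\psi\zeta$ in \eqref{eq:weak}. This gives \eqref{eq:test}. By \eqref{eq:A3} with $R=2K$, the function $h=H(\cdot,\partial u)+\Lambda_{2K}$ satisfies $h\ge2K|\partial u|$. Hence $H(\cdot,\partial u)-K|\partial u|\ge h/2-\Lambda_{2K}$, and
\[
\int_{\Gamma'}h\,\psi\zeta\,dx\le2(M+\Lambda_{2K})\int_{\Gamma'}\psi\zeta\,dx\le C(1+M).
\]
Choose $x_0$ in a given edge $\Gamma_\alpha\subset\Gamma'$. Then $\psi\zeta$ is bounded from below on $\Gamma_\alpha$, so $\partial u$ and $H(\cdot,\partial u)$ are bounded by $C(1+M)$ in $L^1(\Gamma_\alpha)$. By the equation, so is $\partial^2u$. The embedding of $W^{1,1}(0,\ell_\alpha)$ in $L^\infty(0,\ell_\alpha)$ ends the proof.
\end{proof}

\subsection{The discounted equation}

\begin{prop}\label{prop:exist}
For $\delta>0$, $\theta\in\R$ and $f\in PC_b(\Gamma)$, the equation
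\begin{equation}\label{eq:discf}
\delta v+\cH[\theta\xi+v]=f
\end{equation}
has a unique bounded solution $v\in D_\omega$. If $|\theta|+\|f\|_\infty\le R$, then $\delta\|v\|_\infty+\|\partial v\|_\infty\le C_R$, where $C_R$ does not depend on $\delta$. If $\tilde v$ corresponds to data $(\tilde\theta,\tilde f)$ satisfying the same bound, then
\begin{equation}\label{eq:contr}
\delta\|v-\tilde v\|_\infty\le\|f-\tilde f\|_\infty+C_R|\theta-\tilde\theta|.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: finite networks.} For $r\ge|\theta|\|\partial\xi\|_\infty$, let $H^r=H$ for $|p|\le r$ and
\[
H^r(x,p)=H(x,rp/|p|)+2K(|p|-r)\quad\text{for }|p|>r.
\]
This Hamiltonian has linear growth and still satisfies $H^r\ge2K|p|-\Lambda_{2K}$, which is the only case of \eqref{eq:A3} used in Lemma~\ref{lem:grad}. Let $\Gamma^N$ be the union of the edges which meet the ball of radius $N$.

We use \cite[Proposition 3.2]{ADLT}: on a finite connected network, if $\delta>0$ and the Hamiltonian $G$ is continuous on each edge with at most quadratic growth in $p$, then $\delta v-\mu_\alpha\partial^2v+G(x,\partial v)=0$ has a $C^2$ solution satisfying the Kirchhoff conditions. Applied on each component of $\Gamma^N$, it gives a solution $v_N$ of \eqref{eq:discf} on $\Gamma^N$ with $H^r$ in place of $H$.

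Lemma~\ref{lem:max}(a), applied to $\theta\xi+v_N$ and $\theta\xi$ at the extrema of $v_N$, shows that $\delta|v_N|\le\|f-\cH[\theta\xi]\|_\infty$. Lemma~\ref{lem:grad} then bounds $\partial(\theta\xi+v_N)$ independently of $\delta$, $N$ and $r$. For $r$ larger than this bound, $v_N$ solves \eqref{eq:discf} on $\Gamma^N$.

\emph{Step 2: passage to the limit.} The second derivatives of $v_N$ are bounded. A subsequence therefore converges in $C^1$ on each edge, and then in $C^2$ by the equation. The limit $v$ solves \eqref{eq:discf} and satisfies the announced bounds.

\emph{Step 3: comparison.} Let $\tilde v$ be any bounded solution with data $(\tilde\theta,\tilde f)$. By subdividing the segment between the data, we may assume that $|\theta-\tilde\theta|\le1/2$. For small $\eta>0$, the function $v-\tilde v-\eta\langle\xi\rangle$ attains its maximum at some point $x$. We apply Lemma~\ref{lem:max}(b) to $\theta\xi+v$ and $\tilde\theta\xi+\tilde v$, with $\phi(s)=(\tilde\theta-\theta)s-\eta\langle s\rangle$, and get
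\[
\delta(v-\tilde v)(x)\le\|f-\tilde f\|_\infty+C(|\theta-\tilde\theta|+\eta).
\]
Letting $\eta\to0$ bounds $v-\tilde v$ from above. The lower bound is similar. This proves uniqueness and \eqref{eq:contr}.
\end{proof}

From now on, we write
\[
w^\theta_\delta=\theta\xi+v^\theta_\delta,\qquad c^\theta_\delta=-\delta v^\theta_\delta,\qquad\text{so that}\quad\cH_\omega[w^\theta_\delta]=c^\theta_\delta .
\]

\begin{rem}\label{rem:P}
Besides \eqref{eq:dist}, Section~\ref{sec:erg} only uses the following properties, in which all the right hand sides are continuous.
\begin{enumerate}
\item[(P1)] If $\cH_\omega[u]=f$ and $C\in\R$, then $\cH_{\tau^k\omega}[u(\cdot+ke)+C]=f(\cdot+ke)$ for $k\in\Z$.
\item[(P2)] If the $u_n$ are $L$-Lipschitz, $\cH_{\omega_n}[u_n]=f_n$, $\omega_n\to\omega$ and $(u_n,f_n)\to(u,f)$ locally uniformly, then $\cH_\omega[u]=f$.
\item[(P3)] Lemma~\ref{lem:max}(b) holds.
\item[(P4)] The bounded solution of \eqref{eq:disc} is unique. For bounded $\theta$, uniformly in $\omega$ and $\delta\in(0,1]$, the function $w^\theta_\delta$ is Lipschitz in $x$, and $c^\theta_\delta$ is bounded and Lipschitz in $\theta$.
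\end{enumerate}
Property (P2) is proved as in Step 2 above. It follows from (P1), (P2) and (P4) that $c^\theta_\delta(0,\omega)$ is continuous in $\omega$, that $c^\theta_\delta(0,\tau\omega)=c^\theta_\delta(e,\omega)$, and that
\begin{equation}\label{eq:slow}
|c^\theta_\delta(x)-c^\theta_\delta(y)|\le C\delta(1+|x_1-y_1|).
\end{equation}
\end{rem}

\section{The ergodic problem}\label{sec:erg}

\subsection{Typical environments}
For an integer $L\ge1$, let $Y_L$ be the set of the pairs $(c,w)$ where $c\in[-L,L]$ and $w$ is an $L$-Lipschitz function on $\Gamma$ with $w(0)=0$. It is a compact metric space for the locally uniform convergence. On $\Omega\times Y_L$, consider the homeomorphism
\[
T(\omega,c,w)=\bigl(\tau\omega,\,c,\,w(\cdot+e)-w(e)\bigr),
\]
and the set
\[
S=\{(\omega,c,w)\in\Omega\times Y_L:\ \cH_\omega[w]=c\},
\]
which is closed by (P2). We say that a Lipschitz function $w$ has \emph{slope} $\sigma(w)$ if $w(ke)/k\to\sigma(w)$ as $k\to\pm\infty$. By \eqref{eq:dist}, we then have $w=\sigma(w)\xi+o(|\xi|)$.

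Let $J$ be an open half-line with a rational endpoint, and let $O$ belong to a fixed countable base of the topology of $Y_L$. We set
\begin{equation}\label{eq:A}
A=A(L,J,O)=\bigl\{\omega:\ \text{there is }(c,w)\in O\text{ with }(\omega,c,w)\in S\text{ and }\sigma(w)\in J\bigr\}.
\end{equation}
This is the projection of a Borel set. It is therefore measurable for the completion of $\PP$, by Lusin's theorem on analytic sets \cite[Theorem 21.10]{K}. For each such $A$ and each integer $j\ge1$, we fix an open set $G_j(A)\supset A$ with $\PP(G_j(A)\setminus A)<1/j$.

\begin{defn}\label{def:typ}
An environment $\omega$ is \emph{typical} if, for all real numbers $a<b$, the empirical measures of the points $\tau^k\omega$, $k\in\Z\cap[aN,bN]$, have the following properties as $N\to\infty$:
\begin{enumerate}
\item they converge weakly to $\PP$;
\item the mass that they give to each set $G_j(A)\setminus A$ converges to $\PP(G_j(A)\setminus A)$.
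\end{enumerate}
\end{defn}

Almost every environment is typical. Indeed, it is enough to apply Birkhoff's theorem, for $\tau$ and $\tau^{-1}$, to countably many bounded functions. The sums over $[aN,bN]$ are sums or differences of two Birkhoff sums.

\subsection{Empirical laws of the discounted solutions}
In this paragraph and the next one, we fix a typical $\omega$ and $\theta\in\R$. We also fix an integer $L$ such that $w^\theta_\delta$ is $L$-Lipschitz and $|c^\theta_\delta|\le L$ for all $\delta\in(0,1]$. Given a sequence $\delta_n\to0$, we write $w_n=w^\theta_{\delta_n}$ and $c_n=c^\theta_{\delta_n}$.

By \eqref{eq:slow} and the Arzel\`a-Ascoli theorem, after the extraction of a subsequence, $c_n(\cdot/\delta_n)\to\chi$ in the sense of \eqref{eq:conv}. The function $\chi$ is bounded and Lipschitz on $\R$. We call it a \emph{profile}.

For $a<b$, let $\cI_n=\Z\cap[a/\delta_n+3,\,b/\delta_n-3]$, and let $Q_n$ be the empirical measure of the points
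\[
z_{n,k}=\bigl(\tau^k\omega,\ c_n(ke),\ w_n(\cdot+ke)-w_n(ke)\bigr)\in\Omega\times Y_L,\qquad k\in\cI_n .
\]
The first marginals of $Q_n$ converge to $\PP$ and $Y_L$ is compact, so the sequence is tight. After a further extraction, it converges weakly to a measure $Q$, which we call a \emph{limit law on $[a,b]$}.

\begin{lem}\label{lem:law}
Let $\chi$ and $Q$ be obtained along the same sequence $\delta_n$.
\begin{enumerate}
\item[(i)] The measure $Q$ is $T$-invariant, its first marginal is $\PP$, and it is concentrated on $S\cap\{c\in\chi([a,b])\}$.
\item[(ii)] The slope $\sigma(w)$ exists $Q$-almost everywhere, and
\begin{equation}\label{eq:mean}
\int\sigma(w)\,dQ=\int w(e)\,dQ=\theta-\frac{\chi(b)-\chi(a)}{b-a}.
\end{equation}
\item[(iii)] Let $J$ be an open half-line with a rational endpoint such that $Q(\sigma\in J)>0$, and let $\eta>0$. For all $n$ large enough, there exist $k\in\cI_n$, $c\in\R$ and an $L$-Lipschitz solution $w$ of $\cH_\omega[w]=c$ on $\Gamma$ such that
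\[
\sigma(w)\in J,\qquad|c-c_n(ke)|\le\eta,\qquad|w-w_n|\le\eta\quad\text{on }\{|\xi-k|\le2\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Proof of (i).} The points $Tz_{n,k}$ and $z_{n,k+1}$ differ only in their second components, and by $O(\delta_n)$. Hence $\int F\circ T\,dQ_n-\int F\,dQ_n\to0$ for every bounded Lipschitz function $F$, and $Q$ is invariant.

Any point $(\omega',c,w)$ in the support of $Q$ is the limit of a sequence $z_{n,k_n}$ with $k_n\in\cI_n$. Then $c\in\chi([a,b])$, and $c_n(\cdot+k_ne)\to c$ locally uniformly by \eqref{eq:slow}. Properties (P1) and (P2) give $\cH_{\omega'}[w]=c$.

\emph{Proof of (ii).} The numbers $w(ke)$ and $-w(-ke)$ are the forward and backward Birkhoff sums of the bounded continuous function $(\omega',c,w)\mapsto w(e)$. Their averages converge $Q$-almost everywhere to the same conditional expectation. This gives the existence of $\sigma(w)$ and the first equality in \eqref{eq:mean}. The second one follows because the sum defining $\int w(e)\,dQ_n$ is telescopic, $w_n(ke)=\theta k-c_n(ke)/\delta_n$ and $\delta_n\sharp(\cI_n)\to b-a$.

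\emph{Proof of (iii).} Cover $Y_L$ by finitely many sets $O$ of the countable base, so small that any two elements $(c,w)$, $(c',w')$ of the same set satisfy $|c-c'|\le\eta$ and $|w-w'|\le\eta$ on $\{|\xi|\le2\}$. By \eqref{eq:A}, the corresponding sets $A(L,J,O)\times O$ cover $S\cap\{\sigma\in J\}$. One of them, say $A\times O$, thus has a positive measure $m$ for $Q$.

Choose $j>1/m$ and set $G=G_j(A)$. Since $G\times O$ is open,
\[
\liminf_{n\to\infty}Q_n(G\times O)\ge Q(G\times O)\ge m.
\]
Since $\omega$ is typical, $Q_n((G\setminus A)\times Y_L)\to\PP(G\setminus A)<m$. Therefore $Q_n(A\times O)>0$ for large $n$, which means that $z_{n,k}\in A\times O$ for some $k\in\cI_n$.

As $\tau^k\omega\in A$, there is $(c,w')\in O$ with $\cH_{\tau^k\omega}[w']=c$ and $\sigma(w')\in J$. The function $w=w'(\cdot-ke)+w_n(ke)$ has the required properties.
\end{proof}

The point of (iii) is that $w$ solves the equation on the whole network in the environment $\omega$ itself. Weak convergence alone would only provide a solution in a nearby environment, with no control at infinity.

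\subsection{Global barriers}

\begin{lem}\label{lem:tent}
Let $a<y_0<b$. Let $\chi$ be a profile, and let $Q^-$ and $Q^+$ be limit laws on $[a,y_0]$ and $[y_0,b]$, all obtained along the same sequence $\delta_n$. Let $\theta'\in\R$ and $0\le\kappa\le1/4$.
\begin{enumerate}
\item[(a)] If $Q^-(\sigma>\theta'-\kappa)>0$ and $Q^+(\sigma<\theta'+\kappa)>0$, then
\[
\limsup_{\delta\to0}c^{\theta'}_\delta(0)\le\max_{[a,b]}\chi+C\kappa .
\]
\item[(b)] If $Q^-(\sigma<\theta'+\kappa)>0$ and $Q^+(\sigma>\theta'-\kappa)>0$, then
\[
\liminf_{\delta\to0}c^{\theta'}_\delta(0)\ge\min_{[a,b]}\chi-C\kappa .
\]
\end{enumerate}
The constant $C$ depends only on $L$ and on the structural constants.
\end{lem}

\begin{proof}
We prove (a). Set $\bar c=\max_{[a,b]}\chi$ and let $\eta>0$ be small.

\emph{Step 1: two global solutions.} There are rational numbers $s^->\theta'-\kappa$ and $s^+<\theta'+\kappa$ such that $Q^-(\sigma>s^-)>0$ and $Q^+(\sigma<s^+)>0$. We apply Lemma~\ref{lem:law}(iii) on both intervals, with the same large $n$. We get integers $k^\pm$, with $k^+-k^-\ge6$, and $L$-Lipschitz solutions of $\cH_\omega[w^\pm]=c^\pm$ such that
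\begin{gather}
\sigma(w^-)>\theta'-\kappa,\qquad\sigma(w^+)<\theta'+\kappa,\label{eq:slopes}\\
|w^\pm-w_n|\le\eta\quad\text{on }\{|\xi-k^\pm|\le2\}.\label{eq:close}
\end{gather}
Since $c_n(\cdot/\delta_n)\to\chi$, we may also assume that
\begin{equation}\label{eq:levels}
c_n\le\bar c+\eta\quad\text{on }\{k^--2\le\xi\le k^++2\},\qquad c^\pm\le\bar c+2\eta .
\end{equation}
The index $n$ is now fixed.

\emph{Step 2: gluing.} Fix $\varrho\in C^2(\R)$ equal to $-1$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set
\[
U^-=w^--2\eta\varrho(\xi-k^-),\qquad U^+=w^++2\eta\varrho(\xi-k^+).
\]
By \eqref{eq:close}, $U^->w_n$ where $-2\le\xi-k^-\le-1$, and $U^-<w_n$ where $1\le\xi-k^-\le2$. The opposite inequalities hold for $U^+$ around $k^+$. The following definitions therefore agree on the overlaps of the five open sets, which cover $\Gamma$:
\[
U=\begin{cases}
U^-&\text{on }\{\xi<k^--1\},\\
\max(U^-,w_n)&\text{on }\{|\xi-k^-|<2\},\\
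w_n&\text{on }\{k^-+1<\xi<k^+-1\},\\
\max(w_n,U^+)&\text{on }\{|\xi-k^+|<2\},\\
U^+&\text{on }\{\xi>k^++1\}.
\end{cases}
\]
The function $U$ is continuous. At every point $x$, it is touched from below, locally, by one of the functions $U^-$, $w_n$, $U^+$. The function $w_n$ is only used if $k^--2<\xi(x)<k^++2$.

\emph{Step 3: comparison with all the discounted solutions.} By \eqref{eq:slopes}, the function
\[
Z=U-\theta'\xi-\kappa\langle\xi\rangle
\]
tends to $-\infty$ as $|\xi|\to\infty$. For $\delta\in(0,1]$, the function $v^{\theta'}_\delta$ is bounded, so
\[
Z-v^{\theta'}_\delta=U-\kappa\langle\xi\rangle-w^{\theta'}_\delta
\]
attains its maximum at some point $x_\delta$. By Step 2, $x_\delta$ is a local maximum point of $w+\phi(\xi)-w^{\theta'}_\delta$, where $w$ is one of $w^-$, $w_n$, $w^+$, and $|\phi'|+|\phi''|\le2\kappa+C\eta\le1$. From (P3) and \eqref{eq:levels},
\[
c^{\theta'}_\delta(x_\delta)\le\bar c+C(\kappa+\eta).
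\]
On the other hand, maximality gives $v^{\theta'}_\delta(x_\delta)-v^{\theta'}_\delta(0)\le\sup Z-Z(0)$. Hence
\[
c^{\theta'}_\delta(0)\le\bar c+C(\kappa+\eta)+\delta\bigl(\sup Z-Z(0)\bigr).
\]
Since $Z$ does not depend on $\delta$, we obtain (a) by letting $\delta\to0$ and then $\eta\to0$.

For (b), we change the signs in front of $\varrho$ and $\kappa\langle\xi\rangle$, and replace maxima by minima. The function $Z$ then tends to $+\infty$, and we use (P3) at a minimum point of $Z-v^{\theta'}_\delta$.
\end{proof}

\subsection{The effective Hamiltonian and the correctors}

\begin{thm}\label{thm:erg}
There exist a locally Lipschitz function $\oH$ and a set $\Omega_0$ of full measure, made of typical environments, such that $c^\theta_\delta(\cdot/\delta)\to\oH(\theta)$ for all $\omega\in\Omega_0$ and $\theta\in\R$. If $\oH$ is not constant in any neighborhood of $\theta$, then \eqref{eq:cell} has a Lipschitz solution almost surely.
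\end{thm}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:erg}]
Fix a typical $\omega$, $\theta\in\R$ and a profile $\chi$. Let $y_1\in\R$ and $0<\kappa\le1/4$. Since $\chi$ is bounded, $\chi(y)+\frac\kappa2|y-y_1|$ attains its minimum at some point $y_0$. Then
\[
\chi(y_0)\le\chi(y_1),\qquad\chi(y_0\pm\kappa)\ge\chi(y_0)-\frac{\kappa^2}2 .
\]
Along a subsequence, let $Q^-$ and $Q^+$ be limit laws on $[y_0-\kappa,y_0]$ and $[y_0,y_0+\kappa]$. By \eqref{eq:mean},
\[
\int\sigma\,dQ^-\ge\theta-\frac\kappa2,\qquad\int\sigma\,dQ^+\le\theta+\frac\kappa2 .
\]
Thus Lemma~\ref{lem:tent}(a) applies with $\theta'=\theta$. As $\chi$ is Lipschitz, it yields $\limsup_{\delta\to0}c^\theta_\delta(0)\le\chi(y_1)+C\kappa$. Here $y_1$ and $\kappa$ are arbitrary. We argue in the same way with a maximum point of $\chi(y)-\frac\kappa2|y-y_1|$ and Lemma~\ref{lem:tent}(b), and find
\[
\sup_\R\chi\le\liminf_{\delta\to0}c^\theta_\delta(0)\le\limsup_{\delta\to0}c^\theta_\delta(0)\le\inf_\R\chi .
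\]
So $c^\theta_\delta(0)$ has a limit, and every profile is identically equal to this limit. Since every sequence $\delta_n\to0$ has a subsequence with a profile, the whole family $c^\theta_\delta(\cdot/\delta)$ converges.

By Remark~\ref{rem:P}, the function $\omega\mapsto\limsup_nc^\theta_{1/n}(0,\omega)$ is measurable and $\tau$-invariant. It is therefore almost surely equal to a constant $\oH(\theta)$. Let $\Omega_0$ be the set of the typical environments for which this holds for all rational $\theta$. By (P4), $\oH$ is locally Lipschitz and the equality holds on $\Omega_0$ for all $\theta$.
\end{proof}

\begin{proof}[Proof of the existence of correctors in Theorem~\ref{thm:erg}]
Fix $\theta$ and one environment in $\Omega_0$. Let $Q^-$ and $Q^+$ be limit laws on $[-1,0]$ and $[0,1]$, along the same sequence. Now $\chi\equiv\oH(\theta)$. By Lemma~\ref{lem:law}, both laws are concentrated on solutions with $c=\oH(\theta)$, and both have mean slope $\theta$.

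If $\sigma=\theta$ almost everywhere for one of them, then \eqref{eq:cell} has a solution for almost every environment, because the first marginal is $\PP$. Otherwise, there is $r>0$ such that both laws give a positive mass to $\{\sigma>\theta+r\}$ and to $\{\sigma<\theta-r\}$. For $|\theta'-\theta|\le r$, both parts of Lemma~\ref{lem:tent} then apply with $\kappa=0$, and give $\oH(\theta')=\oH(\theta)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Quasi-one-dimensional networks}\label{sec:net}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) and the statement on the correctors are contained in Theorem~\ref{thm:erg}. Fix $\omega\in\Omega_0$.

\emph{Step 1: $\oH$ is superlinear.} Let $Q$ be a limit law on $[0,1]$, and let $R>K$. For $Q$-almost every $(\omega',c,w)$, we have $\cH_{\omega'}[w]=\oH(\theta)$. Then \eqref{eq:test}, with $x_0=0$, and \eqref{eq:A3} give
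\[
(R-K)\int_\Gamma|\partial w|\,\psi\zeta\,dx\le\bigl(\oH(\theta)+\Lambda_R\bigr)\int_\Gamma\psi\zeta\,dx .
\]
Integrating $\partial w$ along a fixed path from $0$ to $e$, we get $(R-K)|w(e)|\le C(\oH(\theta)+\Lambda_R)$, where $C$ depends neither on $R$ nor on $\theta$. Since $\int w(e)\,dQ=\theta$, it follows that $\oH(\theta)\ge(R-K)|\theta|/C-\Lambda_R$.

\emph{Step 2: the stationary problem.} We use the perturbed test function method \cite{E}. The function $U_\eps=\eps^{-1}u_\eps(\eps\,\cdot)$ solves $\lambda\eps U_\eps+\cH_\omega[U_\eps]=f_\eps(\eps\,\cdot)$. By Proposition~\ref{prop:exist}, the $u_\eps$ are uniformly bounded and uniformly Lipschitz. By \eqref{eq:dist}, a subsequence converges to a bounded Lipschitz function $u$ on $\R$.

Let $\Phi\in C^2(\R)$ be such that $u-\Phi$ has a strict local maximum at $y_0$. Set $\theta=\Phi'(y_0)$ and $\phi_\eps(s)=\theta s-\eps^{-1}\Phi(\eps s)$. By (i), the function
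\[
\eps\bigl(U_\eps+\phi_\eps(\xi)-w^\theta_\eps\bigr)=u_\eps(\eps\,\cdot)-\Phi(\eps\xi)+c^\theta_\eps
\]
differs from $(u-\Phi)(\eps\xi)+\oH(\theta)$ by a quantity which tends to $0$, uniformly for bounded $\eps\xi$. It therefore has a local maximum at a point $x_\eps$ such that $\eps\xi(x_\eps)\to y_0$. The first two derivatives of $\phi_\eps$ at $\xi(x_\eps)$ tend to $0$, so Lemma~\ref{lem:max}(b) yields
\[
c^\theta_\eps(x_\eps)\le f_\eps(\eps x_\eps)-\lambda u_\eps(\eps x_\eps)+o(1).
\]
In the limit, $\lambda u(y_0)+\oH(\theta)\le f(y_0)$. Minimum points are treated in the same way. Hence $u$ is a bounded Lipschitz viscosity solution of $\lambda u+\oH(u')=f$. Such a solution is unique \cite{CL}, and (ii) follows.

\emph{Step 3: the Cauchy problem.} Consider $\cH^\eps_\omega$ as an operator in $PC_b(\eps\Gamma)$, whose domain consists of the bounded $u$ such that $u(\eps\,\cdot)\in D_\omega$ and $\cH^\eps_\omega[u]$ is bounded. By Proposition~\ref{prop:exist}, the resolvents $R^\eps_h=(\mathrm{Id}+h\cH^\eps_\omega)^{-1}$, $h>0$, are contractions defined on the whole space. The closure of the domain contains $BUC(\eps\Gamma)$, by approximation with smooth functions which are constant near the vertices.

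By the Crandall-Liggett theorem \cite{CLi}, $S^\eps(t)=\lim_k(R^\eps_{t/k})^k$ is a semigroup of contractions on this closure. It defines the solution of \eqref{eq:cauchy}. The same theorem gives, for $u_0$ in the domain,
\begin{align*}
\|S^\eps(t)u_0-(R^\eps_{t/k})^ku_0\|_\infty&\le2tk^{-1/2}\|\cH^\eps_\omega[u_0]\|_\infty,\\
\|S^\eps(t)u_0-S^\eps(s)u_0\|_\infty&\le2|t-s|\,\|\cH^\eps_\omega[u_0]\|_\infty .
\end{align*}

By density and contraction, we may assume that $g$ is $C^2$ with bounded derivatives. Then $g_\eps=g(\eps\xi(\cdot/\eps))$ belongs to the domain, $|g_\eps(x)-g(x_1)|\le C\eps$ and $\|\cH^\eps_\omega[g_\eps]\|_\infty\le C$. For fixed $t$ and $k$, applying (ii) $k$ times shows that $(R^\eps_{t/k})^kg_\eps\to(\overline R_{t/k})^kg$, where $\overline R_h$ is the resolvent of $u\mapsto\oH(u')$. As $k\to\infty$, $(\overline R_{t/k})^kg$ converges uniformly to the viscosity solution of the effective Cauchy problem at time $t$, see \cite{CL}. The first estimate above now gives the convergence for each $t$, and the second one makes it uniform for bounded times.
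\end{proof}

\subsection{Media which are random in one direction}

\begin{proof}[Proof of Theorem~\ref{thm:Rd}]
\emph{Step 1: the maximum principle.} Let $u$ and $v$ be Lipschitz viscosity solutions of
\[
-\operatorname{tr}(\Sigma\Sigma^TD^2u)+H(x,Du)=f,\qquad-\operatorname{tr}(\Sigma\Sigma^TD^2v)+H(x,Dv)=\tilde f,
\]
with $f$, $\tilde f$ continuous, one of the two solutions being $L$-Lipschitz. Assume that $u+\phi-v$ has a local maximum at $x_0$, where $\phi\in C^2(\R^d)$ and $\eta:=|D\phi(x_0)|+|D^2\phi(x_0)|\le1$. We maximize
\[
u(x)+\phi(x)-v(y)-|x-x_0|^4-\frac{|x-y|^2}{2r}
\]
near $(x_0,x_0)$. As $r\to0$, the maximum points $(x_r,y_r)$ tend to $(x_0,x_0)$, and $q_r=(x_r-y_r)/r$ is bounded by $L+2$. We apply the theorem of sums \cite[Theorem 3.2]{CIL} and subtract the two viscosity inequalities. Since $\Sigma$ is bounded and Lipschitz, we obtain
\[
\tilde f(y_r)-f(x_r)\le C\frac{|x_r-y_r|^2}{r}+H(y_r,q_r)-H(x_r,q_r)+C_L\eta+o(1).
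\]
Hence $\tilde f(x_0)\le f(x_0)+C_L\eta$.

\emph{Step 2: the discounted solutions.} We use Step 1 with $\phi(x)=(\tilde p-p)\cdot x-\eta\langle|x|\rangle$, as in Step 3 of the proof of Proposition~\ref{prop:exist}. It shows that the bounded Lipschitz solution $v^p_\delta$ is unique, and that $\delta v^p_\delta$ is locally Lipschitz in $p$, uniformly in $x$, $\delta$ and $\omega$. By uniqueness, $v^p_\delta$ is periodic in $x_2,\dots,x_d$. Testing the equation with $\pm\eta\langle|x|\rangle$ gives $\delta|v^p_\delta|\le\|H(\cdot,p)\|_\infty$.

\emph{Step 3: reduction to Section~\ref{sec:erg}.} Fix $p'\in\mathbb Q^{d-1}$. Replace $\Gamma$ by the cylinder $\R\times(\R/\Z)^{d-1}$, set $\xi=x_1$ and
\[
\cH_\omega[u]=-\operatorname{tr}(\Sigma\Sigma^TD^2u)+H\bigl(x,(0,p')+Du\bigr),
\]
and understand the equations in the viscosity sense, for Lipschitz functions. Then \eqref{eq:dist} and (P1) are clear, and (P2) is the stability of viscosity solutions. Step 1 gives (P3), while (L) and Step 2 give (P4). Hence Theorem~\ref{thm:erg} applies. It gives the convergence for all $p=(\theta,p')$, almost surely. There are countably many $p'$, and the uniform Lipschitz bound in $p$ extends the convergence to all $p\in\R^d$.
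\end{proof}

\subsection{The square grid}

On the grid, with $\mu_\alpha=\gamma_{i\alpha}=1$, every $C^2$ function of $x_1$ or of $x_2$ satisfies the Kirchhoff conditions. Lemma~\ref{lem:max}(a) and Lemma~\ref{lem:grad} hold with the same proofs. So does Proposition~\ref{prop:exist} for $\theta=0$, with $\langle x_1\rangle+\langle x_2\rangle$ in place of $\langle\xi\rangle$.

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
\emph{Step 1: the medium.} Let $s>0$ be small and set $m=\lceil s^{-2}\rceil+1$. Divide $\Z$ into blocks of $m$ consecutive integers, with a uniformly distributed offset, and give the blocks independent labels, uniform in $[0,1]$. Let $r_j$ be the label of the block containing $j$, and let $(r'_i)$ be an independent copy of $(r_j)$.

Orient the edges toward increasing coordinates. On the two edges issued from $(i,j)$, set $f_\alpha=\frac{s^2}4\operatorname{sgn}(r'_i-r_j)$ and
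\[
H_\alpha(p)=\begin{cases}p^2-f_\alpha&\text{if $\Gamma_\alpha$ is vertical},\\ \max(-p^2,p^2-2)-f_\alpha&\text{if $\Gamma_\alpha$ is horizontal}.\end{cases}
\]
Each of the two sequences of labels is stationary and ergodic, so the medium is $\Z^2$-stationary and ergodic.

Let $E_\delta$ be the event that some block $\mathcal B\subset[0,s/(20\delta)]$ of the sequence $(r_j)$ has a label larger than all the $r'_i$ with $|i|\le1/\delta+1$. The largest of finitely many independent labels is equally likely to be any of them. Hence $\PP(E_\delta)$ is bounded from below by a positive number as $\delta\to0$.

\emph{Step 2: a supersolution.} Assume that $E_\delta$ occurs and that $\delta\le s^2$. Choose a convex function $g\in C^2(\R)$ such that $\min g=0$, $g'=-s$ on $(-\infty,\min\mathcal B]$, $g'=s$ on $[\max\mathcal B,\infty)$ and $g''\le4s^3$. Set $a_j=g'(j)^2/2$.

With $t\in[0,1]$ the coordinate on an edge issued from $(i,j)$, define
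\[
\beta=-\frac{a_j}2\,t(1-t)\ \text{ on the vertical edge},\qquad\beta=\frac{a_{j-1}+a_j}4\,t(1-t)\ \text{ on the horizontal edge}.
\]
At $(i,j)$, the outward derivatives of $\beta$ add up to $(a_{j-1}+a_j)/2$ on the vertical edges and to the opposite number on the horizontal ones. Thus
\[
B=g(x_2)+s\bigl(\langle sx_1\rangle-1\bigr)+\beta
\]
satisfies the Kirchhoff conditions, and it tends to $+\infty$ at infinity.

On the vertical edge issued from $(i,j)$, we have $\partial B=g'(j)+O(s^2)$ and $\partial^2B=a_j+O(s^3)$. On the horizontal one, $\partial B=O(s^2)$ and $\partial^2B=-a_j+O(s^3)$. In both cases,
\[
\cH_\omega[B]=a_j-f_\alpha+O(s^3),\qquad\delta B\ge\delta s^2|x_1|-O(s^3).
\]
If $j\notin\mathcal B$, then $a_j=s^2/2$. If $j\in\mathcal B$ and $|i|\le1/\delta+1$, then $f_\alpha=-s^2/4$. In the remaining case, $\delta|x_1|\ge1$. Therefore, if $s$ has been chosen small enough,
\[
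\delta B+\cH_\omega[B]\ge s^2/5\quad\text{everywhere}.
\]
Lemma~\ref{lem:max}(a), at a maximum point of $v_\delta-B$, gives $\delta v_\delta\le\delta B-s^2/5$. Since $B(0)=g(0)\le s^2/(20\delta)$, we obtain $\delta v_\delta(0)\le-s^2/10$.

\emph{Step 3: conclusion.} By Fatou's lemma, $E_{1/n}$ occurs for infinitely many $n$ with positive probability. The random variable $\liminf_nn^{-1}v_{1/n}(0)$ is translation invariant by the gradient bound, so it is almost surely constant. This constant is at most $-s^2/10$.

For $|p|\le1$, the Hamiltonians are $p^2-f_\alpha$ and $-p^2-f_\alpha$. Exchanging the roles of the two sequences of labels, we thus see that $-B(x_2,x_1)$ is a subsolution on the event symmetric to $E_\delta$. It follows in the same way that $\limsup_nn^{-1}v_{1/n}(0)\ge s^2/10$ almost surely.
\end{proof}

\end{document}
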